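# A sharp threshold and exponentially slow mixing for data augmentation in high-dimensional robit regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian robit regression is a robust alternative to probit regression, and its posterior is usually sampled by a data augmentation (DA) Markov chain. For $\nu>2$ degrees of freedom this chain is known to be trace class, and hence geometrically ergodic, for every data set. We study the size of its spectral gap in high dimensions, for every $\nu>0$. We first compute the exact worst-case gap over all data sets for which the prior covariance of the linear predictors has norm at most $g$. It is positive precisely when $g$ is below an explicit threshold. Above the threshold, no polynomial-time posterior sampler exists unless NP = RP. Our main results show that exponential slowness also occurs with independent Gaussian predictors, proportional dimensions and rare-event responses generated by the robit model itself. In one open set of parameters, the DA and sandwich chains need exponentially many iterations from an explicit data-independent start. In another, the posterior shatters into exponentially many separated clusters, and both chains need exponentially many iterations even when started at a posterior draw.

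*MSC:* 60J05, 60J22, 62F15. *Keywords:* Markov chain Monte Carlo, spectral gap, high-dimensional binary regression, robust model, shattering.

## 1. Introduction

Suppose binary responses $Y_1,\dots,Y_n$ are observed along with predictor vectors $x_1,\dots,x_n\in\mathbb R^p$, the rows of a design matrix $X$. In the Bayesian robit model [2, 19], the responses are conditionally independent and

$$P(Y_i=1\mid\beta)=F(x_i^T\beta),\qquad \beta\sim\mathcal N_p(\beta_a,\Sigma_a^{-1}),$$

where $F=F_\nu$ is the CDF of Student's $t$ distribution with $\nu>0$ degrees of freedom. The polynomial tails of $F$ limit the influence of misclassified observations. The posterior $\pi$ is commonly explored with the following DA chain [2, 23].

> **Algorithm 1** (one iteration from $\beta$).
> 1. Independently for each $i$, draw $z_i$ from the $t_\nu$ distribution centred at $x_i^T\beta$, truncated to $\mathbb R_+$ if $y_i=1$ and to $\mathbb R_-$ otherwise. Then draw $\lambda_i\sim\mathrm{Gamma}\big(\tfrac{\nu+1}2,\tfrac{\nu+(z_i-x_i^T\beta)^2}2\big)$.
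> 2. With $\Lambda=\mathrm{diag}(\lambda_i)$ and $M=X^T\Lambda X+\Sigma_a$, draw the new state from $\mathcal N_p\big(M^{-1}(X^T\Lambda z+\Sigma_a\beta_a),M^{-1}\big)$.

When $\beta_a=0$, the *sandwich* chain of [23] multiplies $z$ by a scalar $t>0$ between the two steps, where $t^2z^T(\Lambda^{-1}+X\Sigma_a^{-1}X^T)^{-1}z$ is a fresh $\chi^2_n$ variable. Both chains are reversible with respect to $\pi$. The speed of such a kernel $K$ is measured by

$$\mathrm{Gap}(K)=\inf_f\frac{\langle f,(I-K)f\rangle_\pi}{\mathrm{Var}_\pi f}.$$

Roy [23] proved geometric ergodicity under restrictive conditions on the design and prior. Mukherjee, Khare and Chakraborty [21] removed these conditions for $\nu>2$ by showing that the chain is trace class. Thus the gap is positive for every data set, but these results do not say how small it can be.

Much more is known for probit and logistic regression. Following Qin and Hobert [22], polynomial mixing bounds for all responses were obtained by Lee and Zhang [17] and by Ascolani and Zanella [3]. For probit regression, [3] bounds the mixing time by $2+\|X\Sigma_a^{-1}X^T\|$ times a logarithmic factor. Rare events slow these chains down [14], but only polynomially. The upper bounds rely on log-concavity, which the robit likelihood lacks.

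We show that the robit chain behaves very differently. *In the worst case there is a sharp threshold in $\|X\Sigma_a^{-1}X^T\|$. Below it we find the exact dimension-free gap, and above it posterior sampling is NP-hard* (Theorems 1 and 2). As our main contribution, *we prove that for every $\nu>0$ the DA and sandwich chains can need $e^{cp}$ iterations even when the predictors are independent Gaussians and the model is correct* (Theorems 3 and 4). To our knowledge, these are the first exponential lower bounds for a standard binary regression model with a Gaussian prior on well-specified data.

Several ideas come from earlier work.

- Theorem 1 uses the maximal correlation description of DA [20]. It combines a variance inequality with Cauchy–Schwarz, as [15] does for mixtures of exponential families.
- Replicating observations to make posterior sampling NP-hard appears in [25].
- Free energy barriers for MCMC were exhibited in [5] for specially constructed nonlinear regressions. The barrier in Theorem 3 is of the Franz–Parisi type studied in [4].
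- Theorem 4 uses the planting method [1, 11]. It rests on a hidden principal submatrix problem, whose hard phase was predicted in [18] and for which an overlap gap was proved in [12].
- A related information–computation gap for biased halfspaces with constant label noise appears in [10].

Section 2 treats the worst case and Section 3 treats data generated from the model. Section 4 gives numerical values and discusses the scope of the results. The tail estimates are collected in an appendix.

## 2. Worst-case spectral gap of the DA chain

Write $\ell=\log F$ and

$$m(u)=\frac{F_{\nu+2}\big(u\sqrt{(\nu+2)/\nu}\,\big)}{F_\nu(u)},\qquad g_\nu=\frac1{\sup_u\ell''(u)},\qquad \gamma_\nu(g)=\inf_{u\in\mathbb R}\frac{1-g\,\ell''(u)}{1+g\,m(u)}.$$

By Lemma A.1, $0<g_\nu<\infty$. For Zellner's prior $\Sigma_a=X^TX/g$, the norm $\|X\Sigma_a^{-1}X^T\|$ equals $g$.

**Theorem 1.** *The infimum of the DA spectral gap over all $n,p,X,y,\beta_a,\Sigma_a$ with $\|X\Sigma_a^{-1}X^T\|\le g$ equals $\max\{0,\gamma_\nu(g)\}$. In particular, for $g<g_\nu$ every such chain has gap at least*

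$$\frac{1-g/g_\nu}{1+g(\nu+1)/\nu}.$$

*Proof.* **Step I: The information in the latent variables.** Put $\theta=\Sigma_a^{1/2}(\beta-\beta_a)$, $u_i=(2y_i-1)x_i^T\beta$, and let $W=\partial u/\partial\theta$. Then $\|W\|^2\le g$. The negative log posterior has Hessian

$$H=I-W^T\mathrm{diag}(\ell''(u_i))W.$$

Change the sign of $z_i$ when $y_i=0$. Given $\theta$, the pairs $(z_i,\lambda_i)$ are independent, with densities proportional to

$$F(u_i)^{-1}\lambda^{(\nu-1)/2}e^{-\lambda(\nu+(z-u_i)^2)/2}\,1\{z>0\}.$$

Integration gives $E(\lambda_i\mid\theta)=m(u_i)$. Since $E(\lambda_i\mid z_i,\theta)\le(\nu+1)/\nu$, we have $m\le(\nu+1)/\nu$. Differentiating the log density twice shows that the Fisher information for $u_i$ is $J(u_i)$, where $J=m+\ell''$. So the Fisher information of $\omega=(z,\lambda)$ for $\theta$ is $\mathcal I=W^T\mathrm{diag}(J(u_i))W$.

**Step II: The lower bound.** Let $g<g_\nu$ and $\gamma=\gamma_\nu(g)\in(0,1]$. Then $H\succeq(1-g/g_\nu)I$. The definition of $\gamma$ gives $\gamma J\le(1-\gamma)(g^{-1}-\ell'')$, so

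$$\gamma\,\mathcal I\preceq(1-\gamma)H.$$

For bounded $G(\omega)$, let $f(\theta)=E(G\mid\theta)$. The gradient of $f$ is the conditional covariance of $G$ with the score. By Cauchy–Schwarz, $(v^T\nabla f)^2\le\mathrm{Var}(G\mid\theta)\,v^T\mathcal Iv$ for every $v$. The Brascamp–Lieb inequality [6] now gives

$$\mathrm{Var} f\le E\big[\nabla f^TH^{-1}\nabla f\big]\le\frac{1-\gamma}{\gamma}E\,\mathrm{Var}(G\mid\theta)=\frac{1-\gamma}{\gamma}(\mathrm{Var}\,G-\mathrm{Var} f).$$

Hence $\mathrm{Var} f\le(1-\gamma)\mathrm{Var}\,G$, and this extends to all square-integrable $G$. The DA operator is $AA^*$, where $AG=E(G\mid\theta)$. Its gap is therefore at least $\gamma$.

**Step III: Sharpness.** Take $p=1$, $x_i=y_i=1$ and the prior $\mathcal N(\mu,g/n)$. The posterior is proportional to $e^{-nV}$, where

$$V(u)=\frac{(u-\mu)^2}{2g}-\ell(u)-\text{const},\qquad \min V=0. \tag{2.1}$$

For $g<g_\nu$ and any $u_0$, the choice $\mu=u_0-g\ell'(u_0)$ makes $u_0$ the minimizer of the strongly convex function $V$. Laplace's method gives $n\mathrm{Var}\,\beta\to(g^{-1}-\ell''(u_0))^{-1}$. The law of large numbers and bounded convergence give

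$$nE\,\mathrm{Var}(\beta\mid\omega)=E\Big(g^{-1}+n^{-1}\sum_i\lambda_i\Big)^{-1}\to(g^{-1}+m(u_0))^{-1}.$$

The test function $\beta$ shows that the gap is at most $E\,\mathrm{Var}(\beta\mid\omega)/\mathrm{Var}\,\beta$. Optimizing over $u_0$ proves the formula for $g<g_\nu$. The worst-case gap is nonincreasing in $g$, and $\gamma_\nu(g)\to0$ as $g\uparrow g_\nu$. So it vanishes for $g\ge g_\nu$. ∎

Say that an algorithm *samples the posterior* if its output can be coupled with a posterior draw so that, with probability at least $1/2$, they differ by at most $1/10$ in every coordinate.

**Theorem 2.** *Let $g>g_\nu$.*

*(a) There is $c>0$ such that, for all large $n$, some data set and prior with $\|X\Sigma_a^{-1}X^T\|\le g$ have DA gap at most $e^{-cn}$.*

*(b) Unless NP = RP, no randomized polynomial-time algorithm samples the posterior for all rational inputs with $\|X\Sigma_a^{-1}X^T\|\le g$.*

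*Proof.* **Step I: Two wells.** Decrease $g$ to a rational number above $g_\nu$. Suppose the function (2.1) had a unique minimizer for every $\mu$. That minimizer would be continuous in $\mu$ and would range over all of $\mathbb R$, forcing $V''\ge0$ everywhere. This contradicts $g>g_\nu$.

Fix $\mu$ for which there are several minimizers. They are finite in number, as $V$ is analytic and coercive. Let $u_-<u_+$ be the two smallest.

For (a), use the model in Step III above and split the line at $(u_-+u_+)/2$. Both sides have posterior mass at least $c/n$, while a fixed small interval around the split point has mass at most $e^{-cn}$. At stationarity, the increment of the chain given $\omega$ is centred normal with variance at most $2g/n$. The probability of changing sides in one step is thus exponentially small, which proves (a).

**Step II: Encoding a formula.** We reduce from positive one-in-three satisfiability, which is NP-complete [24]. An instance asks for $t\in\{0,1\}^d$ with $t_i+t_j+t_l=1$ for each triple in a given list.

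Let $\beta=(\tau,t_1,\dots,t_d)$. Consider the linear forms $t_1,\dots,t_d$, together with $\pm(t_i+t_j+t_l-\tau)$ for each triple. Let $D$ be the number of forms. For each form $\phi$, define a row by

$$x_\phi^T\beta=u_-\tau+(u_+-u_-)\phi(\beta).$$

Repeat each row $r=D^2$ times, and set all responses to one. Take the normal prior proportional to

$$\exp\Big\{-\frac r{2g}\sum_\phi(x_\phi^T\beta-\mu)^2-r(\tau-1)^2\Big\}.$$

Its precision dominates $X^TX/g$, so $\|X\Sigma_a^{-1}X^T\|\le g$. The posterior is proportional to $e^{-r\Psi}$, where

$$\Psi(\beta)=\sum_\phi V(x_\phi^T\beta)+(\tau-1)^2 .$$

A solution $t$ gives $\Psi(1,t)=0$. Conversely, suppose $\Psi\le\eta$ for a sufficiently small constant $\eta$. Then $\tau$ is close to $1$ and every $\phi(\beta)$ is close to $\{0\}\cup[1,\infty)$. Because both signs occur, every triple sum is close to $1$. Hence each triple has one entry close to $1$ and two close to $0$, and thresholding at $1/2$ yields a solution.

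**Step III: Rational inputs and concentration.** Replace $(\mu,u_-,u_+)$ by rationals within $D^{-4}$, and call the resulting potential $\tilde\Psi$. The function $V$ grows quadratically and $V'$ at most linearly, so $\|\beta\|_\infty^2\le C(1+\Psi)$. After adjusting an additive constant, it follows that $r|\tilde\Psi-\Psi|\le1+\Psi$ for large $D$.

Integrating first over each $t_i$ gives $\int e^{-\Psi}\le C^{d+1}$. Therefore

$$\int_{\Psi>\eta}e^{-r\tilde\Psi}\le e^{1-(r-2)\eta}C^{d+1}.$$

If the instance has a solution, a cube of side $D^{-4}$ around it contributes at least $e^{-2}D^{-4(d+1)}$ to $\int e^{-r\tilde\Psi}$. Since $d\le D$, the posterior probability of $\{\Psi\le\eta\}$ tends to one.

The reduction does not need to know $(\mu,u_-,u_+)$. It tries all triples with $u_-<u_+$ on a grid of mesh $D^{-4}$ in a fixed box. For each one it runs the sampler, thresholds the output and checks the result. This is an RP algorithm. ∎

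## 3. Slow mixing on data generated from the model

### 3.1 Setting and results

We now include an intercept and write $\xi=(\beta_0,\beta)$. Fix $\delta,s,\sigma>0$ and $b<0$, and let $n=\lceil\delta p\rceil$. The data $\mathcal D=(X,y)$ consist of independent pairs with

$$x_i\sim\mathcal N_p(0,I),\qquad P(Y_i=1\mid x_i)=F(b+s\,x_i^Te^*),$$

where $e^*$ is any unit vector. The prior makes $\beta_0\sim\mathcal N(0,\sigma^2)$ and $\beta\sim\mathcal N_p(0,s^2I/p)$ independent, so its scale matches the true slopes. Write $e(\xi)=\beta/|\beta|$.

With $\bar\Phi$ the standard normal upper tail, define

$$h=\frac{|b|}s,\qquad L=\log\frac{F(b)}{\bar\Phi(h)},\qquad \alpha=\delta h^4\bar\Phi(h).$$

Given $\nu>0$ and $\varepsilon\in(0,1)$, we assume that

$$L_0\le L\le\log h,\qquad 2L\le\alpha\le L^{3/2}, \tag{3.1}$$

where $L_0=L_0(\nu,\varepsilon)$ is a sufficiently large constant. Any choice of $(h,L,\alpha)$ satisfying (3.1) determines $b$, $s$ and $\delta$ in turn. Each theorem below therefore covers a nonempty open set of $(\delta,s,b)$.

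The letter $c$ denotes positive constants that may depend on all fixed parameters but not on $p$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $e^{-cp}$ for large $p$. Throughout, $K$ is either the DA or the sandwich kernel.

**Theorem 3.** *Assume (3.1) and $\alpha\ge(4+\varepsilon)L$. Let $\mu$ be the initial law that draws $\beta$ from the prior and $\beta_0$ uniformly from $[(1+e^{-L/2})b,\,(1+h^{-1})b]$. Put*

$$A=\{\xi:|e(\xi)^Te^*|<L/(8h^2)\}.$$

*Then w.o.p. over the data, $\pi(A)\le e^{-cp}$, while the chain started from $\mu$ stays in $A$ for $e^{cp}$ steps with probability at least $1-e^{-cp}$. Consequently*

$$\|\mu K^t-\pi\|_{TV}\ge1-2e^{-cp}\quad\text{for all }t\le e^{cp}.$$

*Moreover, $\mathrm{Gap}(K)\le e^{-cp}$.*

**Theorem 4.** *Assume (3.1) and $(2+\varepsilon)L\le\alpha\le(4-\varepsilon)L$. The following hold w.o.p. over the data.*

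*(a) There are subsets $\mathcal C_1,\mathcal C_2,\dots$ of the unit sphere, at mutual distance at least $1/h$, such that*

$$\max_l\pi(e(\xi)\in\mathcal C_l)\le e^{-cp},\qquad \sum_l\pi(e(\xi)\in\mathcal C_l)\ge1-e^{-cp}.$$

*(b) $\mathrm{Gap}(K)\le e^{-cp}$. For every start $\xi$ outside a set of posterior probability $e^{-cp}$,*

$$\|K^t(\xi,\cdot)-\pi\|_{TV}\ge1-e^{-cp}\quad\text{for all }t\le e^{cp}.$$

The mechanism is as follows. Most successes are produced by the heavy tail of the link, and their predictors look like pure noise. A fraction of about $e^{-L}$ lie near the decision boundary, and their predictors share a component of size $h$ along $e^*$. They form a hidden submatrix with elevated mean in the Gram matrix of the successes. A posterior draw has to select such a submatrix, and a chain with short moves can neither find one nor exchange one for another.

### 3.2 Preliminary estimates

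By rotation invariance we may take $e^*$ uniform on the sphere. Let $\mathsf P$ be the law of $(e^*,\mathcal D)$. Constants $C,c_0$ and those implicit in $O(\cdot)$ depend only on $\nu$. The symbol $o(1)$ denotes a quantity that tends to zero as $L_0\to\infty$, uniformly over (3.1), once $p$ is large. We enlarge $L_0$ when needed.

Put $\psi=\bar\Phi(h)$, $k=n\psi$ and $q=\mathsf P(Y_i=1)$. Note that $k$ is proportional to $p$. By (3.1) and Lemma A.1,

$$p=(1+o(1))\frac{kh^4}{\alpha},\qquad nF(b)=e^Lk\le hk,\qquad kh^3=o(p),\qquad \log s\asymp\log\delta\asymp h^2. \tag{3.2}$$

We use two standard facts. First, $P(\chi^2_d\ge d+2\sqrt{dx}+2x)\le e^{-x}$ [16]. Second, the singular values of a $d\times d'$ standard Gaussian matrix with $d\ge d'$ lie within $\sqrt{d'}+x$ of $\sqrt d$, except with probability $2e^{-x^2/2}$ [9].

**Step I: Three types of observations.** Let $u_i=x_i^Te^*$ and $S_+=\{i:y_i=1\}$. For a unit vector $e$, define

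$$S(e)=\{i\in S_+:x_i^Te>h/2\}.$$

Write $S^*=S(e^*)$, $j=|S^*|$ and $N=|S_+|$. An observation is an *edge point* if it belongs to $S^*$, an *outlier* if it belongs to $S_+\setminus S^*$, and a *failure* otherwise.

Let $\mathsf P'$ be obtained from $\mathsf P$ by replacing the predictors of all outliers and failures by independent $\mathcal N_p(0,I)$ vectors. Then $d\mathsf P/d\mathsf P'$ is a product of bounded one-dimensional density ratios. By Lemma A.2(a)–(c) and Chernoff's bound, there is $C_1=C_1(\nu)$ such that w.o.p.

$$|j-k|\le\frac{C_1k}h,\quad |N-nq|\le k,\quad \sum_{i\in S_+}(u_i-h1_{S^*}(i))^2\le C_1hk,\quad \frac{d\mathsf P}{d\mathsf P'}\le e^{C_1k}. \tag{3.3}$$

In particular, $N=(1+o(1))e^Lk$.

Write $x_i=u_ie^*+v_i$. Given $e^*$, the $v_i$ are independent standard Gaussian vectors in the orthogonal complement of $e^*$, independent of $(u,y)$. For a set $S$, put $v_S=|S|^{-1/2}\sum_{i\in S}v_i$ and

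$$H(S)=\frac1{|S|}\Big|\sum_{i\in S}x_i\Big|^2=\frac1{|S|}\Big(\sum_{i\in S}u_i\Big)^2+|v_S|^2 .$$

Call $S\subset S_+$ *dense* if

$$\big||S|-k\big|\le k/L\quad\text{and}\quad H(S)\ge p+(1-1/L)kh^2.$$

By (3.3) and Cauchy–Schwarz, the first term of $H(S^*)$ is $(1+O(h^{-1/2}))kh^2$. The second is at least $p-k$ w.o.p. Thus *$S^*$ is dense w.o.p.*

**Step II: Passing from the truth to the posterior.** Let $\mathsf P_{b',s'}$ be the law of $(e^*,\mathcal D)$ when $(b,s)$ is replaced by $(b',s')$. The event $\sum_i|u_i|\le n$ has probability at least $1-e^{-n/50}$ under each of these laws. Since $\ell'$ is bounded, on this event

$$\big|\log(d\mathsf P_{b',s'}/d\mathsf P)\big|\le Cn(|b'-b|+|s'-s|). \tag{3.4}$$

Let $\mathsf B$ be the law under which the true parameter is drawn from the prior. Under $\mathsf B$, the conditional law of the truth given $\mathcal D$ is $\pi$. Define

$$\mathcal N_\eta=\{\xi:|\beta_0-b|\le\eta,\ ||\beta|-s|\le\eta\}.$$

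The prior mass of $\mathcal N_{1/n}$ is at least $n^{-3}$ for large $p$. So (3.4) gives, for every function $0\le T(\mathcal D)\le1$,

$$E_{\mathsf P}T\le n^4E_{\mathsf B}T+e^{-n/50}. \tag{3.5}$$

We draw two consequences.

(i) *For each fixed $\eta>0$, w.o.p. $\pi(\mathcal N_\eta)\ge1-e^{-cp}$.*

To see this, let $q(\xi)=EF(\beta_0+|\beta|Z)$ with $Z$ standard normal, and fix $\eta'>0$. Under $\mathsf B$, the truth satisfies $||\beta|-s|\le\eta'$ and $|q(\xi)-N/n|\le\eta'$ w.o.p. Hence so does a posterior draw. By (3.5), this remains true for data drawn from $\mathsf P$, under which $|N/n-q|\le\eta'$ w.o.p. The function $q(\xi)$ is continuous and strictly increasing in $\beta_0$. Taking $\eta'$ small and applying Markov's inequality proves (i).

(ii) *If a property of $(\mathcal D,e^*)$ holds w.o.p., then w.o.p. the set of $\xi$ for which $(\mathcal D,e(\xi))$ has that property has posterior probability at least $1-e^{-cp}$.*

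Indeed, for small fixed $\eta$, (3.4) shows that the property holds w.o.p. under $\mathsf P_{b',s'}$, uniformly for $|b'-b|,|s'-s|\le\eta$. So the $\mathsf B$-expected posterior mass of the points of $\mathcal N_\eta$ that violate it is exponentially small. Now apply (3.5), Markov's inequality and (i).

**Step III: Both chains make short moves.** Call a move $\xi\to\xi'$ *short* if $|\xi'-t\xi|\le1$ for some $t$ with $|t-1|\le h^{-2}$, and *long* otherwise. We claim that w.o.p.

$$\int\pi(d\xi)\,K(\xi,\text{long})\le e^{-p/2}. \tag{3.6}$$

Work under $\mathsf B$, start the chain at the truth $\xi$, and let $\tilde X=[1,X]$. The $\lambda_i$ drawn in the first step are then independent $\mathrm{Gamma}(\nu/2,\nu/2)$ variables, independent of $X$. Each estimate in the rest of this step fails with probability $O(e^{-p})$.

The set $\mathcal J$ of indices where $\lambda_i$ exceeds its median has size at least $n/3$. After an orthogonal change of rows, $\tilde X_{\mathcal J}$ has first column $(\sqrt{|\mathcal J|},0,\dots,0)^T$ and independent standard normal entries elsewhere. Setting the rest of its first row to zero changes singular values by at most $3\sqrt p$. What remains is block diagonal, with least singular value at least $\sqrt{|\mathcal J|-1}-3\sqrt p$. As $\delta$ is large,

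$$M=\tilde X^T\Lambda\tilde X+\Sigma_a\succeq c_0nI.$$

Put $\bar\xi=M^{-1}\tilde X^T\Lambda z$. Then $\xi=\bar\xi+\zeta$ and $\xi'=t\bar\xi+\zeta'$, where $\zeta$ and $\zeta'$ are conditionally $\mathcal N(0,M^{-1})$. Both have norm $O(\delta^{-1/2})$.

For DA, $t=1$. For the sandwich chain, the quadratic form $z^T(\Lambda^{-1}+\tilde X\Sigma_a^{-1}\tilde X^T)^{-1}z$ is $\chi^2_n$ under $\mathsf B$, and so is its product with $t^2$. Hence $t=1+O(\delta^{-1/2})$. By (3.2) the move is short. Finally, (3.5) and Markov's inequality give (3.6).

The proofs below use only (3.6) and the invariance of $\pi$ under $K$.

### 3.3 Proof of Theorem 3

Let $\mathcal L(\xi)$ be the likelihood and let $\mathcal L_0=q^N(1-q)^{n-N}$. Define the unnormalized posterior

$$\Pi(d\xi)=\frac{\mathcal L(\xi)}{\mathcal L_0}\,\mathrm{prior}(d\xi),$$

and let $\mathcal Z$ be its total mass. Put $R=e(\xi)^Te^*$, $h'=-\beta_0/|\beta|$ and $h_-=h-3L/(4h)$. Consider the nested sets

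$$\mathcal U=\Big\{\Big|\tfrac{|\beta|}s-1\Big|<\tfrac1h,\ \ |R|<\tfrac L{8h^2},\ \ h'>h_-\Big\},$$

$$\mathcal U^\circ=\Big\{\Big|\tfrac{|\beta|}s-1\Big|\le\tfrac1{2h},\ \ |R|\le\tfrac L{16h^2},\ \ h'\ge h_-+\tfrac1h\Big\}.$$

Since $s$ is exponentially large in $h^2$, a short move from $\mathcal U^\circ$ ends in $\mathcal U$.

**Step IV: The layer $\mathcal U\setminus\mathcal U^\circ$ is a barrier.** We show that w.o.p.

$$\Pi(\mathcal U)\le e^{Ck},\qquad \Pi(\mathcal U\setminus\mathcal U^\circ)\le e^{-c_0k\sqrt L}. \tag{3.7}$$

Work under $\mathsf P'$. Condition on $e^*$ and on types that satisfy the first two bounds in (3.3). For $\xi\in\mathcal U$, the conditional expectation of $\mathcal L(\xi)$ is

$$q(\xi)^{N-j}\,(1-q(\xi))^{n-N}\,\big[EF(|\beta|(U'-h'))\big]^j .$$

Here $U'=RU+\sqrt{1-R^2}\,Z$, where $U$ has the law of $u_i$ for an edge point and $Z$ is an independent standard normal.

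We first bound the last factor. Lemma A.2(a) gives $P(U>2h)\le2\bar\Phi(2h)/\psi\le\psi$. Hence

$$P(U'>x)\le\psi+\bar\Phi\big(x-L/(4h)\big)\quad\text{for }x\ge h/2.$$

By Lemmas A.1 and A.2(e),

$$EF(|\beta|(U'-h'))\le C\,EF(s(U'-h_-))\le Cq.$$

Next let $\rho=q(\xi)/q$ and $w(\rho)=\rho-1-\log\rho$. We have

$$\log\frac{1-q(\xi)}{1-q}\le-\frac{q(\rho-1)}{1-q},$$

and both $N-j$ and $(n-N)q/(1-q)$ equal $nq+O(k)$. Therefore

$$\log E'\frac{\mathcal L(\xi)}{\mathcal L_0}\le-nq\,w(\rho)+Ck\big(1+|\log\rho|+|\rho-1|\big)\le-\frac{nq}2w(\rho)+Ck. \tag{3.8}$$

The last inequality uses $|\log\rho|+|\rho-1|\le C(1+w(\rho))$ and the fact that $nq/k$ is large. In particular, $E'\Pi(\mathcal U)\le e^{Ck}$.

A point of $\mathcal U\setminus\mathcal U^\circ$ violates one of three conditions, which we treat in turn.

- The prior probability that $|R|>L/(16h^2)$ is at most $2e^{-pL^2/(512h^4)}\le e^{-c_0k\sqrt L}$, since $\alpha\le L^{3/2}$.
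- The prior probability that $||\beta|/s-1|>1/(2h)$ is at most $2e^{-c_0p/h^2}$, which is smaller still.
- Suppose $h'<h_-+1/h$. Then $|\beta_0|\le(1+1/h)|b|$, so Lemma A.1 gives $F(\beta_0+|\beta|Z)\ge F(b)\big(1-O((1+|Z|)/h)\big)$. Also $F(\beta_0+|\beta|Z)\ge1/2$ when $Z>h'$. By (A.1) and Lemma A.2(a),
$$q(\xi)\ge F(b)(1-O(1/h))+\tfrac12\bar\Phi(h')\ge q\,(1+c_0e^{-L/4}).$$
The right side of (3.8) is then at most $-c_0ke^{L/2}$.

Thus $E'\Pi(\mathcal U\setminus\mathcal U^\circ)\le e^{-c_0k\sqrt L}$. Markov's inequality and the last bound in (3.3) give (3.7), after adjusting the constants.

**Step V: The posterior lies beyond the barrier.** Let $\mathsf Q$ be the law under which the responses are independent Bernoulli$(q)$ variables, independent of $X$. On the data, $d\mathsf B/d\mathsf Q=\mathcal Z$.

Let $\mathcal E$ be the event that $N\le2e^Lk$ and a dense set exists. By Step I, it holds w.o.p. under $\mathsf P$. Under $\mathsf Q$, each $H(S)$ is $\chi^2_p$. There are at most $e^{(1+o(1))kL}$ candidate sets, so

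$$\mathsf Q(\mathcal E)\le\exp\Big\{(1+o(1))kL-(1-o(1))\frac{k^2h^4}{4p}\Big\}\le e^{-\varepsilon kL/5}.$$

Here we used $k^2h^4/p=(1+o(1))k\alpha$ and $\alpha\ge(4+\varepsilon)L$. Now

$$\mathsf B(\mathcal E,\ \mathcal Z\le e^{\varepsilon kL/8})\le e^{\varepsilon kL/8}\,\mathsf Q(\mathcal E).$$

By (3.5), $\mathcal Z>e^{\varepsilon kL/8}$ w.o.p. Then (3.7) gives $\pi(\mathcal U)\le e^{-cp}$. For small $\eta$ we have $A\cap\mathcal N_\eta\subset\mathcal U$, so Step II(i) gives $\pi(A)\le e^{-cp}$.

In the other direction, w.o.p. $\mathcal Z\le1/\mathcal L_0\le e^{O(kh^3)}=e^{o(p)}$. Hence (3.6) implies

$$\int\Pi(d\xi)\,K(\xi,\text{long})\le e^{-p/3}. \tag{3.9}$$

**Step VI: The initial law is dominated by $\Pi$.** For fixed $\xi$, the quantity $\log(\mathcal L_0/\mathcal L(\xi))$ is a sum of $n$ independent, identically distributed terms. By Lemma A.1, their exponential moments are finite and locally bounded in $(\beta_0,|\beta|,R)$.

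If $R=0$, $|\beta|=s$ and $\beta_0$ lies in the initial interval, the mean of each term is $O(\psi)$ by Lemma A.2(d). By continuity, the same holds when $|R|$ and $||\beta|-s|$ are below a small constant. A draw from $\mu$ meets these conditions, and lies in $\mathcal U^\circ$, w.o.p. So Chernoff's bound gives $\mathcal L(\xi)\ge e^{-Ck}\mathcal L_0$ w.o.p., jointly over $\xi\sim\mu$ and the data.

The density of $\mu$ relative to the prior is bounded independently of $p$. Consequently, w.o.p. over the data, there is a measure $\mu'\le\mu$ supported on $\mathcal U^\circ$, with mass at least $1-e^{-cp}$, such that

$$\mu'\le e^{Ck}\Pi.$$

By invariance, $\mu'K^t\le e^{Ck}\Pi$ for all $t$.

The first exit from $\mathcal U^\circ$ either is a long move or lands in $\mathcal U\setminus\mathcal U^\circ$. By (3.7) and (3.9), its $\mu'$-probability of occurring within $T$ steps is at most

$$Te^{Ck}\big(e^{-c_0k\sqrt L}+e^{-p/3}\big)\le Te^{-k}.$$

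Since $\mathcal U^\circ\subset A$, this proves the trapping statement. Finally, $\Pi(\mathcal U^\circ)\ge e^{-Ck}/2$ and $\pi(\mathcal U^\circ)\le1/2$. The same bound on the flow, applied to the indicator of $\mathcal U^\circ$, gives $\mathrm{Gap}(K)\le e^{-cp}$. ∎

### 3.4 Proof of Theorem 4

Put $r_1=1-\varepsilon/8$ and $r_2=1-\varepsilon/16$.

**Step VII: An overlap gap.** We show that w.o.p. *no dense set $S$ satisfies $r_1k\le|S\cap S^*|\le r_2k$.*

Condition on $(e^*,u,y)$ satisfying (3.3). Take $x=k$ in the chi-square bound, and take a union over the $2^j$ subsets of $S^*$. W.o.p., every nonempty $B\subset S^*$ satisfies

$$|v_B|^2\le p+2\sqrt{pk}+2k=p+o(kh^2).$$

Condition also on $(v_i)_{i\in S^*}$ with this property. Fix $S\subset S_+$ with $||S|-k|\le k/L$ and with the stated overlap. Write $B=S\cap S^*$ and $r=|B|/|S|$.

By (3.3), $(\sum_Su_i)^2/|S|\le(r^2+o(1))kh^2$. So $S$ can be dense only if

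$$|v_S|^2\ge p+(1-r^2-o(1))kh^2. \tag{3.10}$$

Now $v_S=\sqrt r\,v_B+\sqrt{1-r}\,v_{S\setminus B}$, and the last vector is still standard Gaussian. For $t=kh^2/(2p)=o(1)$,

$$\begin{aligned}
\log Ee^{t|v_S|^2}&=-\frac{p-1}2\log\big(1-2t(1-r)\big)+\frac{tr|v_B|^2}{1-2t(1-r)}\\
&\le pt+(1-r^2)pt^2+o(k\alpha).
\end{aligned}$$

Hence (3.10) has probability at most $\exp\{-(1-r^2-o(1))k\alpha/4\}$.

For given $|B|$ and $|S|$, the number of choices of $S$ is at most

$$2^j\binom N{|S|-|B|}\le\exp\{(1-r+o(1))kL\}.$$

The union bound for these sizes is therefore

$$\exp\Big\{-(1-r)kL\Big[\frac{(1+r)\alpha}{4L}-1\Big]+o(kL)\Big\}.$$

The bracket is at least $\varepsilon/4-o(1)$, and $1-r\ge\varepsilon/16-o(1)$. Summing over the polynomially many sizes proves the claim.

**Step VIII: The edge points cannot be recovered.** Let $\hat S\subset S_+$ be any randomized function of the data with $|\hat S|\le2k$. We show that w.o.p.

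$$|\hat S\cap S^*|<r_1k. \tag{3.11}$$

Let $u^*=(u_i)_{i\in S^*}$, and let $X_*$ be the corresponding rows of $X$. Let $\mathsf P''$ keep the law of the types and of $u^*$, but make $X$ an independent standard Gaussian matrix.

Under $\mathsf P'$, the law of $X_*$ given $u^*$ is that of a standard Gaussian matrix $G$ conditioned on $Ge=u^*$, where $e$ is an independent uniform unit vector. Bayes' formula therefore identifies $d\mathsf P'/d\mathsf P''$, as a function of the types, $u^*$ and $X$. It is the density of $X_*e$ at $u^*$, divided by the standard normal density at $u^*$. With $\Gamma_*=X_*X_*^T$, this equals

$$\frac{2^{j/2}\,\Gamma(p/2)}{\Gamma((p-j)/2)}\ \det(\Gamma_*)^{-1/2}\ \big(1-u^{*T}\Gamma_*^{-1}u^*\big)^{(p-j-2)/2}\ e^{|u^*|^2/2}.$$

The first factor is at most $p^{j/2}$. Under $\mathsf P$ we have $\Gamma_*=u^*u^{*T}+G_0G_0^T$, where $G_0$ is a $j\times(p-1)$ standard Gaussian matrix independent of $u^*$. Put $x=|u^*|^2$, which is $(1+o(1))kh^2$ by (3.3). W.o.p.,

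$$\Gamma_*\succeq(p/2)I\qquad\text{and}\qquad u^{*T}\Gamma_*u^*\le x(x+p+k).$$

Cauchy–Schwarz then gives $u^{*T}\Gamma_*^{-1}u^*\ge x/(x+p+k)$. Using $\log(1+y)\ge y-y^2/2$, we obtain w.o.p.

$$\log\frac{d\mathsf P'}{d\mathsf P''}\le O(k)+\frac x2-\frac{p-j-2}2\log\Big(1+\frac x{p+k}\Big)\le O(k)+\frac{x^2}{4p}=(1+o(1))\frac{k\alpha}4. \tag{3.12}$$

Under $\mathsf P''$, given the data and $j$, the set $S^*$ is a uniform $j$-subset of $S_+$. When the counts satisfy (3.3), the conditional probability that (3.11) fails is at most

$$2^{|\hat S|}(j/N)^{r_1k}\le e^{-r_1kL+O(k)}.$$

Combine this with (3.3) and (3.12). Apart from an exponentially small term, the $\mathsf P$-probability that (3.11) fails is at most

$$\exp\{kL(1-\varepsilon/4-r_1+o(1))\}\le e^{-\varepsilon kL/10}.$$

**Step IX: The clusters.** Let $\mathcal T$ be the set of unit vectors $e$ with the following three properties.

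1. $S(e)$ is dense, and $\sum_{i\in S_+}(x_i^Te-h1_{S(e)}(i))^2\le C_1hk$.
2. No dense set meets $S(e)$ in a number of points lying in $[r_1k,r_2k]$.
3. $\pi\{\xi:\ |S(e(\xi))|\le2k,\ |S(e(\xi))\cap S(e)|\ge r_1k\}\le e^{-c_1p}$.

For a small enough $c_1>0$, the vector $e^*$ has these properties w.o.p. The first two follow from Steps I and VII. For the third, apply Step VIII with $\hat S=S(e(\xi))$ for a posterior draw $\xi$, replaced by the empty set when it is too large, and use Markov's inequality. By Step II(ii), w.o.p.

$$\pi(e(\xi)\in\mathcal T)\ge1-e^{-cp}.$$

Join two points of $\mathcal T$ if their distance is less than $1/h$, and let $\mathcal C_1,\mathcal C_2,\dots$ be the connected components. They are relatively open in $\mathcal T$ and $1/h$-separated, so there are finitely many.

By (3.3) and the singular value bound, the matrix with rows $(x_i)_{i\in S_+}$ has norm at most $3\sqrt p$ w.o.p. If $e$ and $e'$ are joined, property 1 gives

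$$h\,|S(e)\triangle S(e')|^{1/2}\le2\sqrt{C_1hk}+3\sqrt p/h=o(h\sqrt k).$$

Thus $S(e)$ changes by $o(k)$ points across each edge.

Along a path in $\mathcal T$ from $e_0$, the overlap with $S(e_0)$ starts above $r_2k$ and changes by $o(k)$ at a time. By property 2 it never enters $[r_1k,r_2k]$, so it stays above $r_2k$. By property 3, the component of $e_0$ has posterior mass at most $e^{-c_1p}$. This proves (a).

A short move from a point with $|\beta|\ge s/2$ changes $e(\xi)$ by less than $1/h$. By (a), Step II(i) and (3.6), the stationary chain remains in a single cluster for $T$ steps, except with probability $(T+1)e^{-cp}$. Markov's inequality over the starting point gives the total variation bound in (b), after decreasing $c$.

Some union of clusters has posterior mass in $[1/3,2/3]$. The stationary chain enters or leaves this union in one step with exponentially small probability. Its indicator gives the bound on the gap. ∎

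For a reversible chain, the spectral theorem and Jensen's inequality show that the asymptotic variance of a function $f$ is at least $(2/\epsilon_f-1)\mathrm{Var}_\pi f$, where $\epsilon_f=\langle f,(I-K)f\rangle_\pi/\mathrm{Var}_\pi f$. Applied to the last indicator, this has the following consequence for Monte Carlo standard errors.

**Corollary 1.** *In the setting of Theorem 4, w.o.p. there is an event with posterior probability between $1/3$ and $2/3$ whose indicator has asymptotic variance at least $e^{cp}$ under both the DA and the sandwich chain.*

## 4. Numerical illustrations

The constants in Theorem 1 are one-dimensional optimizations. Approximate values, which are not used in any proof, are $g_1\approx4.3$ and $g_3\approx5.65$. The Lupus example in [21] uses $\nu=3$ and Zellner priors with $g=3.49$ and $g=1000$, which fall on opposite sides of the threshold. For the first, $\gamma_3(3.49)\approx0.18$, so the gap is at least about $0.18$ for every design and response vector. For the second, no positive uniform bound exists.

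Taking $\nu$ large does not recover the probit guarantees. For $x>0$,

$$\nu^{-1}\ell(-x\sqrt\nu)\to-\tfrac12\log(1+x^2)\quad\text{as }\nu\to\infty,$$

and the limit has second derivative $1/8$ at $x=\sqrt3$. An upper bound on second derivatives passes to pointwise limits, so $\limsup_{\nu\to\infty}g_\nu\le8$.

We do not simulate the regime of Section 3. Our proofs require very rare events and a very large, though fixed, ratio $n/p$, and the constants have not been optimized. Theorem 3 concerns a specific initial interval for the intercept. Theorems 3 and 4 apply to invariant chains satisfying (3.6), and they do not rule out every algorithm on model-generated data. In the same setting $\|\tilde X\Sigma_a^{-1}\tilde X^T\|=O(n)$, so the probit DA chain mixes in polynomial time for all responses [3].

## Appendix A. Tail estimates

**Lemma A.1.** *For $t>0$ and $r\ge1$,*

$$r^{-\nu}F(-t)\le F(-rt)\le F(-t),\qquad F(-t)\asymp(1+t)^{-\nu}.$$

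*Moreover, $\ell'$ is bounded and $0<\sup\ell''<\infty$.*

*Proof.* Let $f=F'$. For $r\ge1$ we have $f(rt)\ge r^{-\nu-1}f(t)$. Integrating over $r$ gives $tf(t)\le\nu F(-t)$. The first inequality follows by integrating $\ell'(-t)\le\nu/t$. The order of $F(-t)$ follows from $f(t)\asymp(1+t)^{-\nu-1}$.

Both $\ell'=f/F$ and $\ell''=(f'/f)\ell'-(\ell')^2$ are continuous and vanish at infinity, so they are bounded. Finally, $\ell$ is not concave, since it decreases only logarithmically at $-\infty$. ∎

We also use the following consequence of Mills' ratio:

$$\bar\Phi(h-x/h)=\big(1+O((1+x^2)/h^2)\big)e^x\psi,\qquad |x|\le2\log h. \tag{A.1}$$

**Lemma A.2.** *Assume (3.1). Let $U$ be standard normal and $P(Y=1\mid U)=F(s(U-h))$, with types defined as in Step I of Section 3.2.*

*(a) $P(\text{edge})=(1+O(1/h))\psi$ and $P(\text{outlier})=(1+O(1/h))F(b)$. Hence $q=(1+O(e^{-L}))F(b)$.*

*(b) $E\big[Y(U-h1\{U>h/2\})^2\big]=O(h\psi)$.*

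*(c) For outliers and for failures, $P(\text{type})\cdot\mathrm{KL}\big(\text{law of }U\text{ given the type}\,\big\|\,\mathcal N(0,1)\big)=O(\psi)$.*

*(d) If $\beta_0=(1+\vartheta)b$ with $h^{-1}\le\vartheta\le e^{-L/2}$, then $E\,\mathrm{KL}\big(\mathrm{Ber}(q)\,\big\|\,\mathrm{Ber}(F(\beta_0+sU))\big)=O(\psi)$.*

*(e) If $P(U'>x)\le\psi+\bar\Phi(x-L/(4h))$ for $x\ge h/2$, then $EF(s(U'-h_-))=O(F(b))$, where $h_-=h-3L/(4h)$.*

*Proof.* We repeatedly use two facts: $F(b)=e^L\psi\le h\psi$, and $F(-s/h^2)\le h^{3\nu}F(b)$ by Lemma A.1.

*Edge points.* Splitting at $h\pm h^{-2}$ gives

$$\bar\Phi(h+h^{-2})\big(1-h^{3\nu}F(b)\big)\le P(\text{edge})\le\bar\Phi(h-h^{-2})+h^{3\nu}F(b)\bar\Phi(h/2).$$

By (A.1), this proves the first part of (a). The same split gives $E[(U-h)^2;\text{edge}]=O(\psi)$.

*Outliers.* Put

$$w(u)=1\{u\le h/2\}\,\frac{F(b(1-u/h))}{F(b)}.$$

By Lemma A.1, $w\le2^\nu$ everywhere and $w(u)=1+O(|u|/h)$ for $|u|\le h/2$. So $E(w(U)-1)^2=O(h^{-2})$. Since $P(\text{outlier})=F(b)Ew(U)$, this completes (a). Also $E[U^2;\text{outlier}]\le2^\nu F(b)$, which completes (b).

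*Part (c).* Relative entropy is at most the chi-square divergence. For outliers the latter is $O(h^{-2})$, and $F(b)h^{-2}=O(\psi)$. For failures it is

$$\frac{\mathrm{Var}\,F(s(U-h))}{(1-q)^2}\le C\big(F(b/2)^2+P(\text{edge})\big)=O(\psi).$$

*Part (d).* Write $G=F(\beta_0+sU)$. On $\{|U|\le h/2\}$, Lemma A.1 and (a) give $\log(G/q)=O(e^{-L/2}+|U|/h)$. There the divergence is at most

$$\frac{(G-q)^2}{G(1-G)}=O\big(q(e^{-L}+U^2/h^2)\big),$$

whose expectation is $O(\psi)$.

On $\{|U|>h/2\}$, bound the divergence by $q\log_+(q/G)-\log(1-G)$. The first term is $O(q\log(2+|U|))$. When $U\le h+1/2$, we have $G\le F(-s/2)$, so the second term is $O(h^\nu q)$. Both contributions are $O(\psi)$, because $\bar\Phi(h/2)$ is exponentially small in $h^2$.

When $U>h+1/2$, the second term is $O(h^2+U)$, by Lemma A.1 and $\log s=O(h^2)$. Its expectation over that event is $O(h^2e^{-h/2}\psi)$.

*Part (e).* Splitting at $h/2$ and $h_--h^{-2}$ gives

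$$EF(s(U'-h_-))\le F(b/3)+h^{3\nu}F(b)\big(\psi+\bar\Phi(h/3)\big)+\psi+\bar\Phi(h-L/h-h^{-2}).$$

Each term is $O(F(b))$ by Lemma A.1 and (A.1). ∎

## References

[1] Achlioptas, D. and Coja-Oghlan, A. (2008). Algorithmic barriers from phase transitions. *FOCS*.

[2] Albert, J. H. and Chib, S. (1993). Bayesian analysis of binary and polychotomous response data. *J. Amer. Statist. Assoc.* 88.

[3] Ascolani, F. and Zanella, G. (2026). Mixing times of data-augmentation Gibbs samplers for high-dimensional probit regression. *J. Mach. Learn. Res.* 27.

[4] Bandeira, A. S., El Alaoui, A., Hopkins, S. B., Schramm, T., Wein, A. S. and Zadik, I. (2022). The Franz–Parisi criterion and computational trade-offs in high dimensional statistics. arXiv:2205.09727.

[5] Bandeira, A. S., Maillard, A., Nickl, R. and Wang, S. (2022). On free energy barriers in Gaussian priors and failure of cold start MCMC for high-dimensional unimodal distributions. arXiv:2209.02001.

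[6] Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22.

[9] Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. *Handbook of the Geometry of Banach Spaces*, Vol. I.

[10] Diakonikolas, I., Diakonikolas, J., Kane, D. M., Wang, P. and Zarifis, N. (2023). Near-optimal bounds for learning Gaussian halfspaces with random classification noise. arXiv:2307.08438.

[11] El Alaoui, A., Montanari, A. and Sellke, M. (2023). Shattering in pure spherical spin glasses. arXiv preprint.

[12] Gamarnik, D., Jagannath, A. and Sen, S. (2019). The overlap gap property in principal submatrix recovery. arXiv:1908.09959.

[14] Johndrow, J. E., Smith, A., Pillai, N. and Dunson, D. B. (2019). MCMC for imbalanced categorical data. *J. Amer. Statist. Assoc.* 114.

[15] Kumar, S., Sarkar, P., Tian, K. and Zhu, Y. (2026). Posterior sampling in Gaussian mixture models beyond the clusterability threshold. arXiv:2612.29319.

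[16] Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28.

[17] Lee, H. and Zhang, K. (2024). Fast mixing of data augmentation algorithms: Bayesian probit, logit, and lasso regression. arXiv:2412.07999.

[18] Lesieur, T., Krzakala, F. and Zdeborová, L. (2015). Phase transitions in sparse PCA. *ISIT*.

[19] Liu, C. (2004). Robit regression: a simple robust alternative to logistic and probit regression. In *Applied Bayesian Modeling and Causal Inference from Incomplete-Data Perspectives*. Wiley.

[20] Liu, J. S., Wong, W. H. and Kong, A. (1994). Covariance structure of the Gibbs sampler with applications to the comparisons of estimators and augmentation schemes. *Biometrika* 81.

[21] Mukherjee, S., Khare, K. and Chakraborty, S. (2021). Convergence properties of data augmentation algorithms for high-dimensional robit regression. arXiv:2112.10349.

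[22] Qin, Q. and Hobert, J. P. (2019). Convergence complexity analysis of Albert and Chib's algorithm for Bayesian probit regression. *Ann. Statist.* 47.

[23] Roy, V. (2012). Convergence rates for MCMC algorithms for a robust Bayesian binary regression model. *Electron. J. Stat.* 6.

[24] Schaefer, T. J. (1978). The complexity of satisfiability problems. *STOC*.

[25] Tosh, C. and Dasgupta, S. (2019). The relative complexity of maximum likelihood estimation, MAP estimation, and sampling. *COLT*.
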